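\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ar}{\mathcal A}
\newcommand{\MM}{\mathbf M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title[Dynamical determinants and dominated splitting]{Dynamical determinants of analytic surface diffeomorphisms with dominated splitting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baladi, Pujals and Sambarino showed that the dynamical determinant of a real-analytic surface diffeomorphism with a dominated splitting on its nonwandering set continues holomorphically to a plane with finitely many explicit slits. We reprove their theorem without Markov partitions. Up to the contribution of finitely many orbits, the determinant is the Fredholm determinant of one absolutely summable matrix, that of an induced operator with Gevrey cutoffs in a Chebyshev basis. The slits come from the spectrum of a self-adjoint operator.
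\end{abstract}

\maketitle

\section*{1. Introduction}

Throughout, $M$ is a compact real-analytic riemannian surface and $f$ is a real-analytic diffeomorphism of $M$. We assume that its nonwandering set $\Omega$ carries a dominated splitting, that is, two invariant line fields $E$, $F$ such that, for some $C$ and $\lambda<1$,
\[
\|Df^n|_{E(q)}\|\le C\lambda^n\,\|Df^n|_{F(q)}\|\qquad(q\in\Omega,\ n\ge0).\tag{1.1}
\]
Write $\Fix^*f^n$ for the set of hyperbolic fixed points of $f^n$. The dynamical determinant is the power series
\[
d_f(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{q\in\Fix^*f^n}\frac1{|\det(Df^n(q)-\Id)|}\Big).\tag{1.2}
\]
Let $\NN$ be the set of nonhyperbolic periodic points that are limits of nonperiodic points of $\Omega$. If $p\in\NN$ has period $P$ and multipliers $\lambda_E$, $\lambda_F$, put
\[
\Sigma(p)=\begin{cases}
\{z: z^P\in[-1,1]\}&\text{if }\lambda_F=-1,\\
\{z: z^P\in[\min(0,\lambda_E),1]\}&\text{if }\lambda_F=1,\\
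\{z: z^P\in|\lambda_F|^{-1}[-1,1]\}&\text{if }\lambda_E=-1,\\
\{z: z^P\in|\lambda_F|^{-1}[\min(0,\lambda_F^{-1}),1]\}&\text{if }\lambda_E=1.
\end{cases}\tag{1.3}
\]
Our purpose is to give a simpler proof of the main result of [BPS].

\begin{stmt}{Theorem A (Baladi, Pujals, Sambarino)}
The set $\NN$ is finite. The series $d_f$ defines a holomorphic function without zeros in the open unit disc, and this function extends holomorphically to
\[
\mathcal D=\Big\{z\in\mathbb C:\ 1/z\notin\bigcup_{p\in\NN}\Sigma(p)\Big\}.\tag{1.4}
\]
\end{stmt}

The only earlier proof we know is the original one. It extends Rugh's work on hyperbolic analytic maps [Ru1, Ru2] and on one-dimensional neutral points [Ru3]. It needs Markov partitions whose rectangles have nested complex neighbourhoods right up to the neutral points, complex adapted metrics with precise estimates at these points, and Banach spaces of Laplace transforms. It gives $d_f$ as a quotient, and a last argument shows that the zeros of the denominator cancel.

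We need none of these steps. Each long passage near $\NN$ is treated as a single jump, and the rest of the dynamics is localised by a partition of unity. Every relevant periodic orbit then has total weight one, so no quotient appears. The cutoffs cannot be analytic, and the main point is that this does no harm. A passage of length $k$ near a neutral point of multiplicity $\nu+1$ is within $O(k^{-1/\nu})$ of its limit. As a result, the sum over all passages, tested at frequency $\eta$ and continued to the slit plane, grows at most like $\exp(C|\eta|^{\nu/(\nu+1)})$. Gevrey cutoffs of order close to one absorb this growth. All periods, multiplicities and signs are handled together.

Section~2 continues the sum over passages, and Section~3 turns the result into a summable matrix. Section~4 constructs the charts, and Section~5 proves Theorem~A. The appendix supplies a continuous real adapted norm away from $\NN$. Beyond textbook facts, we use only two theorems of Pujals and Sambarino on $C^2$ dynamics. They are stated in Section~4.A and are also the starting point of [BPS]. The original proof imports in addition a derivative estimate from [PS2]; our appendix proves what is needed in its place.

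Several ingredients are borrowed. Cross maps, or pinning coordinates, and the kernel (2.5) are from [Ru1]. Removing the neutral point by inducing is as in [Ru3], and the comparison with a product operator is from [BPS]. Self-adjointness of the parabolic branch was used for the Farey map in [Is, Pr]. The normal form is that of Ueda and Hakim [H]. Smooth cutoffs replace Markov partitions in the uniformly hyperbolic theory, see [BT]. Anisotropically weighted matrices appear in [FR] and Chebyshev bases in [W]. J\'ez\'equel [J] showed that Gevrey regularity gives trace class operators for uniformly hyperbolic maps. The appendix adapts the Denjoy--Schwartz method of [PS1, PS2], and uses Pliss's selection of times and Mather's construction of norms.

The letters $C$ and $c$ denote constants that may change from line to line.

\section*{2. Passages near a neutral point}

\subsection*{2.A Normal form and vertical curves}

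Fix $p\in\NN$. We speak of \emph{case F} if $|\lambda_F|=1$ and of \emph{case E} if $|\lambda_E|=1$. Let $Q=P$ if the neutral multiplier is $1$, and $Q=2P$ if it is $-1$. Put $g=f^Q$ in case F and $g=f^{-Q}$ in case E. Then $Dg(p)$ has eigenvalues $1$ and $\mu$, with $0<|\mu|<1$. Set $\zeta=z^Q$ in case F and $\zeta=|\mu|z^Q$ in case E. The four lines of (1.3) become
\[
1/z\in\Sigma(p)\iff 1/\zeta\in S_\mu:=[\min(0,\mu),1].\tag{2.1}
\]

\begin{stmt}{Lemma 2.1 (Normal form)}
There are real-analytic coordinates centred at $p$, an integer $\nu\ge1$ and a real $c\ne0$ such that
\[
g(x,y)=\big(\mu x+O(|x|^2+|y|^2),\ y+y^{\nu+1}(c+O(|x|+|y|))\big).
\]
\end{stmt}

\begin{proof}[Proof of Lemma 2.1]
The strong stable manifold is analytic; take it to be $W^s=\{y=0\}$. Write $g=(g_1,g_2)$ and $h=g_1(\cdot,0)$. If $g_2=a(x)y+O(y^2)$, replacing $y$ by $y\prod_{j\ge0}a(h^jx)$ makes $a=1$. If $g_2=y+a(x)y^k+O(y^{k+1})$ with $k\ge2$, replacing $y$ by $y+y^k\sum_{j\ge0}(a(h^jx)-a(0))$ makes $a$ constant. When this constant is zero, we go on to $k+1$.

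If the process never stopped, $p$ would be a zero of $g-\Id$ of infinite multiplicity, and the curve $g_1=x$ would consist of fixed points. This curve would attract a neighbourhood of $p$ uniformly, so all nonperiodic points near $p$ would be wandering. This contradicts $p\in\NN$. A final linear shear in $x$ makes $Dg(0)$ diagonal.
\end{proof}

In a small closed real rectangle about $p$, the map $g$ preserves the sign of $y$. Each of the two sides is either \emph{repelling}, meaning that $|y|$ increases until the orbit leaves, or \emph{attracting}. On an attracting side, and on $W^s\setminus\{p\}$, forward orbits converge to $p$ and backward orbits leave. So the only complete orbit in the rectangle is $p$. By compactness, for each neighbourhood $O$ of $p$,
\[
\text{orbit segments in the rectangle lie in $O$, except for boundedly many points at each end.}\tag{2.2}
\]

Consider a repelling side. Changing the sign of $y$ if necessary, it is $\{y>0\}$ and $c>0$. The function $t=1/(\nu cy^\nu)$ satisfies $t\circ g=t-1+O(|x|+|y|)$. Fix a small $\epsilon>0$. Magnify $x$ by a large factor, and then let $\Pi=\{\Re t>R\}$ with $R\ge1$ large. On $\{|x|<3\}\times\Pi\subset\mathbb C^2$ we obtain
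\[
\|g-(\mu x,\,t-1)\|_{C^1}\le\epsilon,\qquad|w-1|\le\epsilon.\tag{2.3}
\]
Here $w=1$ in case F, and $w=\mu^{-1}\det Dg$ in case E, the determinant being computed in the coordinates $(x,y)$. From now on $g_1,g_2$ are the components of $g$ in $(x,t)$. We call $\{|x|<2\}\times\Pi$ the \emph{petal}, and the real rectangle $\{|x|<2,\ |y|<(\nu|c|R)^{-1/\nu}\}$ the \emph{box} of $p$.

A \emph{vertical curve} over $\Pi+s$, $s\ge0$, is the graph $x=\gamma(t)$ of a holomorphic function on $\Pi+s$ with $|\gamma|\le2$ and $|\gamma'|\le1$. For $t'\in\Pi+\max(0,s-\frac12)$, the equation $g_2(\gamma(t),t)=t'$ has exactly one solution, by (2.3) and the contraction principle. It satisfies $|t-t'-1|\le\epsilon$ and $dt/dt'=1+O(\epsilon)$. So $g$ maps part of the curve onto a vertical curve over this half-plane, which we call its \emph{image}.

On vertical curves over a common half-plane, this operation contracts uniform distances by $|\mu|+O(\epsilon)$. Hence the successive images of any vertical curve are eventually defined over $\Pi$, and converge exponentially fast to an invariant curve $W^u=\{x=\gamma_\infty(t)\}$, with $|\gamma_\infty|=O(\epsilon)$. In the coordinates of Lemma~2.1 the real cone field $|dx|\le|dy|$ is invariant, so the real part of $W^u$ is tangent to it.

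Let $G_k$ be the set of pairs $(q,g^kq)$ for which $q,\dots,g^kq$ lie in the petal. Taking images of the lines $x=\text{const}$, we see that $G_k$ is a holomorphic graph over $(x(q),t(g^kq))\in\{|x|<2\}\times\Pi$. On $G_k$ we have $\Re t(q)\ge R+k/2$, hence $|y(q)|\le Ck^{-1/\nu}$. Therefore, uniformly as graphs,
\[
G_k\longrightarrow G_\infty:=W^s\times W^u\quad\text{at rate }O(k^{-1/\nu}).\tag{2.4}
\]

\subsection*{2.B Summing over the length of the passage}

Consider two holomorphic charts with range $\{|x|,|y|<4\}$, both real on real points. The \emph{entry chart} $(x_1,y_1)$ has its domain in the region $|x|<2$, and $W^s$ is a graph $y_1=Y_\infty(x_1)$ in it. The \emph{exit chart} $(x_2,y_2)$ has its domain in the petal, and $W^u$ is a graph $x_2=X_\infty(y_2)$ in it. We require $|X_\infty|,|Y_\infty|\le\frac12$.

By (2.4), for large $k$ and $|x_1|,|y_2|\le3$, the surface $G_k$ reads
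\[
x_2=X_k(x_1,y_2),\qquad y_1=Y_k(x_1,y_2),
\]
and the \emph{cross maps} $\Phi_k=(X_k,Y_k)$ converge to $(X_\infty,Y_\infty)$. Put $w_k=\prod_{j<k}w\circ g^j$ and $J_k=w_k\,\partial Y_k/\partial y_2$. Then $|J_k|\le C^k$ for $|x_1|,|y_2|\le2$. On real points the sign of $J_k$ is the same for all large $k$. Indeed, $g$ preserves the orientation of vertical curves, and the lines $x_1=\text{const}$ and $y_2=\text{const}$ are transverse to $W^s$ and $W^u$ respectively.

\begin{stmt}{Proposition 2.2 (Continuation of the tail)}
Let $Z\subset\mathbb C$ be bounded, open and star-shaped about $0$, with $1/\zeta\notin S_\mu$ for $\zeta\in\overline Z$. Let $\epsilon$ be small enough in terms of $Z$ and $\mu$. Then for any entry and exit charts there are $C$ and $m_0$ with the following property. Let $m\ge m_0$ and $|x_1|,|y_2|\le2$. Let $u$, $v$ be polynomials bounded by $1$ on the discs of radius $Cm^{-1/\nu}$ about $X_\infty(y_2)$ and $Y_\infty(x_1)$ respectively. Then
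\[
\sum_{k\ge2m}\zeta^k\,\big(J_k\,u(X_k)\,v(Y_k)\big)(x_1,y_2)
\]
converges near $0$ and extends to a holomorphic function on $Z$, bounded by $C^m$.
\end{stmt}

\begin{proof}[Proof of Proposition 2.2]
\emph{The operator.} Let $\mathcal H$ be the Hilbert space of $L^2$ functions on the circle $|x|=1$ with values in the Hardy space $H^2(\Pi)$. Define
\[
(TV)(x',t')=\frac1{(2\pi i)^2}\oint_{|t-t'-1|=1/2}\ \oint_{|x|=1}\frac{w(x,t)\,V(x,t)\,dx\,dt}{(x'-g_1(x,t))\,(g_2(x,t)-t')}.\tag{2.5}
\]
Let $T_0$ be the same operator with $w=1$ and $g=(\mu x,t-1)$. For $j\ge0$, it kills $x^j\phi(t)$ and sends $x^{-j-1}\phi(t)$ to $\mu^jx^{-j-1}\phi(t+1)$. By the Paley--Wiener theorem, translation by $1$ on $H^2(\Pi)$ is unitarily equivalent to multiplication by $e^{-s}$ on $L^2(0,\infty)$. So $T_0$ is self-adjoint with spectrum $S_\mu$.

Write $t=t'+1+s$ with $|s|=\frac12$. The two kernels are holomorphic in $t'$ and differ by $O(\epsilon)$, and translation by $1+s$ has norm at most one on $H^2(\Pi)$. Hence $\|T-T_0\|\le C(\mu)\epsilon$. For small $\epsilon$, it follows that $(1-\zeta T)^{-1}$ is holomorphic and bounded on $Z$.

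\emph{Entry.} Fix $x_1,y_2$; all constants will be uniform in them. The line of the entry chart with this value of $x_1$ crosses $W^s$ transversally, so it contains a vertical curve over some $\Pi+s$. For large $k$ its $k$th image is a vertical curve $\gamma_k$ over $\Pi$, with $|\gamma_k|\le\frac12$. The point $(\gamma_k(t),t)$ comes from a point of the line whose coordinate $y_1$ is within $Ck^{-1/\nu}$ of $Y_\infty(x_1)$. Evaluating $w_k$ at that point, put
\[
\phi_k(t)=w_k\,v(y_1)\,\frac{dy_1}{dt},\qquad V_k(x,t)=\frac{\phi_k(t)}{x-\gamma_k(t)}.
\]
If $t_0$ is the $t$-coordinate of that point, then $|dy_1/dt_0|\le C/|t_0|$, $|dt_0/dt|\le2^k$ and $|t|\le(1+2k)|t_0|$. So for $k\ge m$ we have $|\phi_k(t)|\le C^k/|t|$, and $\|V_k\|_{\mathcal H}\le C^k$. Taking in (2.5) the residue at $x=\gamma_k(t)$, and then the residue at the solution of $g_2(\gamma_k(t),t)=t'$, gives $TV_k=V_{k+1}$.

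\emph{Exit.} For $|x|<2$, the $m$th image of the vertical line through $x$ is exponentially close to $W^u$. So it meets the line of the exit chart with the given value of $y_2$ in one point, uniformly transversally, and $x_2$ is exponentially close to $X_\infty(y_2)$ there. Write this point as $g^m(x,\vartheta(x))$, and let $H=y_2\circ g^m$. Then $\vartheta$ is holomorphic, $\Re\vartheta\ge R+1$, and $|\partial_tH(x,\vartheta(x))|\ge C^{-m}$. Consequently
\[
\ell(V)=\frac1{2\pi i}\oint_{|x|=1}\Big(\frac{w_m\,u(x_2\circ g^m)}{\partial_tH}\,V\Big)(x,\vartheta(x))\,dx
\]
is a linear form on $\mathcal H$ of norm at most $C^m$.

For $V=V_k$, Rouch\'e's theorem shows that $x-\gamma_k(\vartheta(x))$ has exactly one zero in the unit disc. It corresponds to the point of $G_{k+m}$ with coordinates $(x_1,y_2)$. Since $H(x,\vartheta(x))$ is constant, at this zero we have
\[
\partial_tH\cdot(1-\gamma_k'\vartheta')=\frac d{dt}H(\gamma_k(t),t)=\frac{dy_2}{dt}.
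\]
Hence $\ell(V_k)=J_{k+m}\,u(X_{k+m})\,v(Y_{k+m})$. Our series is therefore $\zeta^{2m}\,\ell\big((1-\zeta T)^{-1}V_m\big)$.
\end{proof}

\section*{3. Chebyshev matrices and their traces}

\subsection*{3.A Summable arrays}

On $\square=(-1,1)^2$ use the angles $x=\cos\theta_1$, $y=\cos\theta_2$ and the measure $d\omega=d\theta_1\,d\theta_2$. Normalising the polynomials $\cos(\xi_1\theta_1)\cos(\xi_2\theta_2)$, $\xi\in\mathbb Z_{\ge0}^2$, gives an orthonormal basis $(e_\xi)$ of $L^2(\omega)$. Let $\EE_s\subset\mathbb C^2$ be the product of two copies of the ellipse $\{\cos\theta:|\Im\theta|\le s\}$, and put $|\xi|=\xi_1+\xi_2$. Then
\[
\sup_{\EE_s}|e_\xi|\le e^{s|\xi|},\qquad|\langle H,e_\xi\rangle|\le Ce^{-|\xi|}\sup_{\EE_1}|H|\tag{3.1}
\]
for $H$ holomorphic near $\EE_1$. The second bound follows by shifting contours in $\theta_1,\theta_2$. Note that $\EE_1\subset\{|x|,|y|<2\}$ and $\{|x|,|y|\le\frac12\}\subset\operatorname{int}\EE_{1/2}$.

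Fix $\tau\in[\frac12,1)$, and $\alpha<1$ so close to $1$ that $2^{1-\alpha}\tau^\alpha<1$. Put $[\xi]=\xi_1^\alpha+\xi_2^\alpha$, and let $\Ar$ be the Banach space of arrays $(\sigma_{\xi\eta})$ with norm
\[
\|\sigma\|=\sum_{\xi,\eta}|\sigma_{\xi\eta}|\,e^{[\xi]-[\eta]}.
\]
Write the points of $\square\times\square$ as $(x,Y;X,y)$. We identify a finite measure $\sigma$ on this set with the array
\[
\sigma_{\xi\eta}=\int e_\xi(x,y)\,e_\eta(X,Y)\,d\sigma.
\]

Recall that Gevrey functions of order $s>1$ form an algebra that is stable under composition with analytic maps and contains partitions of unity. The Fourier coefficients of a periodic one are $O(\exp(-c|m|^{1/s}))$. Below, \emph{Gevrey} refers to a fixed order $s\in(1,1/\alpha)$.

\begin{stmt}{Lemma 3.1}
\textup{(1)} Multiplication of measures by a Gevrey function with compact support in $\square\times\square$ is given by a bounded operator on $\Ar$.

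\textup{(2)} If $0\le\beta<\alpha$, the array $\min\big(e^{C|\eta|^\beta},e^{\tau|\eta|-|\xi|}\big)$ belongs to $\Ar$.
\end{stmt}

\begin{proof}[Proof of Lemma 3.1]
(1) Multiplication by $\cos m\theta$ in one of the four variables replaces the corresponding index $j$ by $|j\pm m|$, and $\big||j\pm m|^\alpha-j^\alpha\big|\le m^\alpha$. So it has norm at most $Ce^{m^\alpha}$. Now expand the function in a cosine series.

(2) Choose $\tau'>\tau$ with $2^{1-\alpha}\tau'^\alpha<1$, and recall that $|\xi|^\alpha\le[\xi]\le2^{1-\alpha}|\xi|^\alpha$. If $|\xi|\le\tau'|\eta|$, then $[\xi]-[\eta]\le-c|\eta|^\alpha$, and we use the first bound. Otherwise $\tau|\eta|-|\xi|\le-c(|\xi|+|\eta|)$, and we use the second.
\end{proof}

Call a map $\Phi=(X,Y)$ \emph{contracting} if it is holomorphic near $\EE_1$, with $\Phi(\EE_1)\subset\EE_\tau$ and $\Phi(\square)\subset\square$. For $J$ holomorphic near $\EE_1$, let $\sigma(\Phi,J)$ be the measure $J(x,y)\,d\omega(x,y)$ lifted to the graph $(X,Y)=\Phi(x,y)$. The maps $\Phi_k$ of Section~2.B are contracting for large $k$.

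\begin{stmt}{Lemma 3.2 (One jump, and a family of jumps)}
\textup{(1)} If $\Phi$ is contracting, then $\sigma(\Phi,J)\in\Ar$.

\textup{(2)} In the setting of Proposition~2.2, suppose that $\alpha>\nu/(\nu+1)$. For large $k_0$, the series $\sum_{k\ge k_0}\zeta^k\sigma(\Phi_k,J_k)$ is the Taylor series of a holomorphic map $Z\to\Ar$.
\end{stmt}

\begin{proof}[Proof of Lemma 3.2]
(1) The entries are $\langle H_\eta,e_\xi\rangle$ with $H_\eta=J\cdot e_\eta\circ\Phi$. We have $|H_\eta|\le C$ on $\square$ and $|H_\eta|\le Ce^{\tau|\eta|}$ on $\EE_1$. Apply (3.1) and Lemma~3.1(2).

(2) Now $H_\eta=\sum_{k\ge k_0}\zeta^kJ_k\cdot e_\eta\circ\Phi_k$. We split the sum at $k=2m$, bound the first terms one by one, and apply Proposition~2.2 to the tail.

For a large fixed $m$, the product of the two discs in that proposition lies in $\EE_\tau$. So for $|x|,|y|<2$, the function $H_\eta$ extends to $\zeta\in Z$ with $|H_\eta|\le Ce^{\tau|\eta|}$. Since its Taylor coefficients at $\zeta=0$ are holomorphic in $(x,y)$, the extension is jointly continuous by Montel's theorem, and then jointly holomorphic by Morera's.

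For $(x,y)\in\square$ the discs are centred in $[-\frac12,\frac12]$, so their product lies in $\EE_s$ with $s=Cm^{-1/\nu}$. Also $|e_\eta\circ\Phi_k|\le1$ there. Thus, for every large $m$,
\[
|H_\eta|\le C^m\exp\big(C|\eta|\,m^{-1/\nu}\big)\quad\text{on }Z\times\square.
\]
Taking $m$ of order $|\eta|^\beta$, with $\beta=\nu/(\nu+1)$, gives $|H_\eta|\le Ce^{C|\eta|^\beta}$. The entries $\langle H_\eta,e_\xi\rangle$ are therefore holomorphic on $Z$, and dominated by a multiple of the array in Lemma~3.1(2).
\end{proof}

\subsection*{3.B Traces}

To a bounded operator $K$ on $L^2(\omega)$ we attach the matrix
\[
\MM(K)_{\xi\eta}=\frac{W(\xi)}{W(\eta)}\langle Ke_\eta,e_\xi\rangle,\qquad W(\xi)=\exp(\xi_1^\alpha-\xi_2^\alpha).
\]
By Parseval's identity, $\MM(KK')=\MM(K)\MM(K')$. We say that $K$ has \emph{kernel} $\sigma$ if $\int v\,Ku\,d\omega=\int v(x,Y)\,u(X,y)\,d\sigma$ for polynomials $u,v$. In that case the entry of $\MM(K)$ in row $(\xi_1,\eta_2)$ and column $(\eta_1,\xi_2)$ is $\sigma_{\xi\eta}e^{[\xi]-[\eta]}$. Hence
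\[
\sum_{\xi,\eta}|\MM(K)_{\xi\eta}|=\|\sigma\|.\tag{3.2}
\]
The left side bounds the trace norm of $\MM(K)$ on $\ell^2$.

\begin{stmt}{Lemma 3.3 (Trace formula)}
Let $Ku=b\cdot u\circ\psi$, where $b$ is continuous with compact support in $\square$, and $\psi$ is a smooth embedding of a neighbourhood of this support into $\square$. Assume that the fixed points of $\psi$ in the support are hyperbolic and that $\MM(K)$ is trace class. Then
\[
\tr\MM(K)=\sum_{\psi(q)=q}\frac{b(q)}{|\det(D\psi(q)-\Id)|}.
\]
\end{stmt}

\begin{proof}[Proof of Lemma 3.3]
The trace is the limit as $s\downarrow0$ of
\[
\sum_\xi e^{-s(\xi_1^2+\xi_2^2)}\langle Ke_\xi,e_\xi\rangle=\int b(q)\,p_s(\psi(q),q)\,d\omega(q),
\]
where $p_s$ is the Neumann heat kernel of $[0,\pi]^2$ in the angle variables. On compact subsets of the interior, $p_s$ differs from the Gaussian kernel by $o(1)$. So only neighbourhoods of the fixed points contribute, and there we take $\psi(q)-q$ as the variable of integration.
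\end{proof}

\section*{4. Reducing to contracting cross maps}

\subsection*{4.A The set $\Lambda$}

We use the following two results. Both hold for $C^2$ diffeomorphisms of compact surfaces.

\begin{stmt}{Theorem [PS1, Theorem B]}
Consider a compact invariant set with a dominated splitting, all of whose periodic points are hyperbolic saddles. It is the union of a hyperbolic set and finitely many periodic closed curves on which the return map is conjugate to an irrational rotation.
\end{stmt}

\begin{stmt}{Theorem [PS2, Spectral Decomposition Theorem]}
If the limit set has a dominated splitting, it is a union $\mathcal I\cup\mathcal R\cup\Lambda$. The set $\mathcal I$ consists of periodic points of bounded periods, $\mathcal R$ is a finite union of periodic closed curves carrying irrational rotations, and $\Lambda$ is a finite disjoint union of compact invariant transitive sets. The map is expansive on $\Lambda$. The periodic points are dense in $\Lambda$, and all but finitely many of those in $\Lambda$ are hyperbolic.
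\end{stmt}

The second theorem applies to $f$, since the limit set lies in $\Omega$. We move to $\mathcal I$ any transitive piece that is a single periodic orbit. Then both the periodic and the nonperiodic points are dense in $\Lambda$. So $\Lambda$ has no isolated points, and its nonhyperbolic periodic points form the set $\NN_0=\NN\cap\Lambda$. Let $d_\Lambda$ be defined by (1.2), keeping only the points of $\Lambda$.

\begin{stmt}{Lemma 4.1}
The set $\NN$ is finite. The periodic points outside $\Lambda$ do not accumulate on $\Lambda\setminus\NN_0$. The series $d_f/d_\Lambda$ is an entire function without zeros in the open unit disc.
\end{stmt}

\begin{proof}[Proof of Lemma 4.1]
For some $N$, the compact real-analytic set $\Fix f^N$ contains $\NN$ and all periodic points outside $\Lambda$. Such a set has finitely many connected components. Its hyperbolic points are isolated in it, and so are the points of $\NN$, by Section~2.A. This gives the first two claims, and shows that only finitely many hyperbolic orbits lie outside $\Lambda$.

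For a real multiplier $\lambda$ we have $|\lambda^k-1|^{-1}=\sum_{i\ge0}s_i(\lambda)^k$, where $s_i(\lambda)=\lambda^i$ if $|\lambda|<1$, and $s_i(\lambda)=|\lambda|^{-1}\lambda^{-i}$ if $|\lambda|>1$. So a hyperbolic orbit of period $P$ contributes the factor $\prod_{i,j}\big(1-z^Ps_i(\lambda_E)s_j(\lambda_F)\big)$, which is entire and nonzero for $|z|<1$.
\end{proof}

The next lemma is proved in the appendix.

\begin{stmt}{Lemma 4.2 (Adapted norms)}
Over $\Lambda\setminus\NN_0$ there are continuous norms on $E$ and $F$ for which $\|Df|_E\|<1$ and $\|Df^{-1}|_F\|<1$ at every point.
\end{stmt}

\subsection*{4.B Jumps}

The domain $\mathcal D$ is open, star-shaped about $0$, and contains the open unit disc. It is the union of the bounded open star-shaped sets $Z$ with $\overline Z\subset\mathcal D$. Fix such a $Z$. For each $p\in\NN_0$, choose the box so that Proposition~2.2 applies to the image of $Z$ under $z\mapsto\zeta$. This is possible by (2.1).

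Choose balls $U_p$ about the points $p\in\NN_0$, with disjoint closures contained in the boxes, and so small that $f(\overline U_p)$ meets $\overline U_{p'}$ only if $p'=f(p)$. Let $U$ be their union, let $U'\Subset U$ be an open neighbourhood of $\NN_0$, and put $\Lambda'=\Lambda\setminus U'$. Since $\Lambda'$ is compact, there is $\kappa<1$ such that, in the adapted norms,
\[
\|Df^n|_{E(a)}\|\le\kappa,\quad\|Df^{-n}|_{F(f^na)}\|\le\kappa\qquad(a,\ f^na\in\Lambda',\ n\ge1).\tag{4.1}
\]
Choose $\tau\in[\frac12,1)$ with $\kappa\EE_1\subset\operatorname{int}\EE_\tau$.

Let $\delta>0$ be small. For $a\in\Lambda'$ take adapted unit vectors $v_E\in E(a)$, $v_F\in F(a)$, and define the chart
\[
\psi_a(x,y)=\exp_a\big(\delta(xv_E+yv_F)\big).
\]
Let $B_a$ be the ball of the much smaller radius $\delta^2$ about $a$. A \emph{jump} of length $n\ge1$ from $a$ to $b$ is an orbit segment with $q\in B_a$, $f^nq\in B_b$, and $f^jq\in U$ for $0<j<n$. We write $q=\psi_a(x,Y)$ and $f^nq=\psi_b(X,y)$.

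If $n\ge2$, then $fq\in U_p$ for a point $p$ determined by $a$. Write $n=1+Qk+s$ with $1\le s\le Q$. The points $fq,f^{1+Q}q,\dots,f^{1+Qk}q$ form a $g$-orbit segment in $U_p$, read backwards in case E. Its ends lie in the charts $f\circ\psi_a$ and $f^{-s}\circ\psi_b$. To match Section~2.B we rename the coordinates:
\[
(x_1,y_1;x_2,y_2)=(x,Y;X,y)\text{ in case F},\qquad(x_1,y_1;x_2,y_2)=(y,X;Y,x)\text{ in case E}.\tag{4.2}
\]
The second renaming preserves the norm of $\Ar$ and the notion of a contracting map.

\begin{stmt}{Proposition 4.3 (Jumps are contracting)}
If $\delta$ is small enough, the following holds for all $a,b\in\Lambda'$.

\textup{(1)} If there are jumps of length $n$ from $a$ to $b$, they all lie on the graph of one contracting map $\Phi=(X,Y)$, which satisfies $f^n\psi_a(x,Y(x,y))=\psi_b(X(x,y),y)$ on $\square$.

\textup{(2)} If, for a given $s$, infinitely many lengths $1+Qk+s$ occur, then \textup{(4.2)} defines entry and exit charts for a repelling side of $p$, and for large $k$ the map in \textup{(1)} is $\Phi_k$.
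\end{stmt}

\begin{proof}[Proof of Proposition 4.3]
Take $\delta_i\to0$ and jumps of length $n_i$ from $a_i$ to $b_i$; for (2) take $n_i\ge i$. It suffices to prove the conclusions along a subsequence. We may assume that $a_i\to a$, that $b_i\to b$, and that the frames converge. We may also assume that either $n_i$ is constant, or $n_i\to\infty$ with $p$ and $s$ constant.

If $n_i=n$, then $f^na_i$ is within $O(\delta_i^2)$ of $b_i$. So $\psi_{b_i}^{-1}f^n\psi_{a_i}$ converges on bounded subsets of $\mathbb C^2$ to a diagonal linear map. By (4.1) the cross maps converge to $(\kappa_1x,\kappa_2y)$ with $\kappa_1,\kappa_2\in[-\kappa,\kappa]$, and are eventually contracting.

Suppose that $n_i\to\infty$. We treat case F; case E follows by reversing time. The points $a'=fa$ and $b'=f^{-s}b$ lie in $\Lambda\setminus\{p\}$, and the $g$-past of $b'$ stays in $\overline U_p$. So $b'$ lies on a repelling side. For large $i$, the $g$-segments of all jumps from $a_i$ to $b_i$ with this $s$ lie on the same side, and their ends lie on the surfaces $G_k$. By (2.4), $(a',b')\in W^s\times W^u$.

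By (1.1), every direction other than $E$ approaches $F$ under forward iteration, and every direction other than $F$ approaches $E$ under backward iteration. In the coordinates of Lemma~2.1, $E$ and $F$ are nearly horizontal and nearly vertical on the part of $\Lambda$ in the box. Since $W^s$ is horizontal and $W^u$ is tangent to the cones $|dx|\le|dy|$, we get $T_{a'}W^s=E(a')$ and $T_{b'}W^u=F(b')$.

The graphs $G_{k_i}$ converge to $G_\infty$ with all derivatives near $(a',b')$. They pass within $O(\delta_i^2)$ of the centres of the charts, and the charts magnify by $1/\delta_i$. Read in the charts, they therefore converge on bounded sets to the tangent plane $\{X=Y=0\}$. So they are graphs of maps tending to $0$, which gives (1). In the situation of (2), $G_\infty$ itself passes within $O(\delta_i^2)$ of the centres, so the same argument applies to it. This gives (2).
\end{proof}

\section*{5. Proof of Theorem A}

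By Lemma~4.1, it suffices to extend $d_\Lambda$ holomorphically to the set $Z$ of Section~4.B, without zeros of modulus less than one.

\subsection*{5.A The induced operator}

Fix $\alpha$ as in Section~3.A, and larger than $\nu/(\nu+1)$ for all points of $\NN_0$. Fix $\delta$ as in Proposition~4.3. By Lemma~4.1 we may assume that all periodic points in the balls $B_a$ belong to $\Lambda\setminus\NN_0$.

Cover $\Lambda'$ by finitely many $B_a$. Take Gevrey functions with values in $[0,1]$ as follows. The function $\chi_0$ is supported in $U$ and equals $1$ on $U'$. The functions $\chi_a$, $\tilde\chi_a$ are supported in $B_a$, and $\tilde\chi_a\chi_a=\chi_a$. With $\chi=\sum_a\chi_a$, we have $\chi_0+\chi\le1$ on $M$, with equality on $\Lambda$.

Identify $\square$ with its image under each $\psi_a$. For $n\ge1$ define a bounded operator on $\bigoplus_aL^2(\omega)$ by
\[
(K_nu)_a(q)=\tilde\chi_a(q)\prod_{0<j<n}\chi_0(f^jq)\ \sum_b\chi_b(f^nq)\,u_b(f^nq).\tag{5.1}
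\]
These operators preserve positivity. Since $\chi\le1-\chi_0$, a telescoping sum gives
\[
\sum_{n\ge1}K_n1\le1.\tag{5.2}
\]
We form the matrices $\MM(K_n)$ block by block.

\begin{stmt}{Lemma 5.1}
The series $\MM(z)=\sum_{n\ge1}z^n\MM(K_n)$ is the Taylor series of a holomorphic map from $Z$ to the trace class operators.
\end{stmt}

\begin{proof}[Proof of Lemma 5.1]
By (3.2) we may work with the kernels of one block $(a,b)$, in the space $\Ar$. This block of $K_n$ vanishes unless there is a jump of length $n$. If there is one, change variables from $(x,Y)$ to $(x,y)$ using Proposition~4.3(1). The kernel is $h_n\,\sigma(\Phi,\pm\partial_yY)$, where the sign makes the density positive and
\[
h_n=\tilde\chi_a(q)\prod_{0<j<n}\chi_0(f^jq)\ \chi_b(q')\sqrt{\frac{1-y^2}{1-Y^2}},\qquad q=\psi_a(x,Y),\quad q'=\psi_b(X,y).
\]
The function $h_n$ is Gevrey with compact support. So the kernel lies in $\Ar$, by Lemmas~3.1(1) and~3.2(1).

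It remains to sum over $n=1+Qk+s$ with $k$ large, in the situation of Proposition~4.3(2). By (2.2), there is $j_0$ independent of $k$ such that $f^jq\in U'$ for $j_0<j<n-j_0$ on the graph of $\Phi_k$. On this graph we may thus replace the product in $h_n$ by $\prod_{j=1}^{j_0}\chi_0(f^jq)\chi_0(f^{-j}q')$, which does not depend on $k$.

In case F we have $\partial_yY=J_k$. In case E, (4.2) gives
\[
\partial_yY=\frac{\partial X_k}{\partial x_1}=\det\frac{\partial(x_2,y_2)}{\partial(x_1,y_1)}\cdot\frac{\partial Y_k}{\partial y_2}.
\]
This is $\mu^kJ_k$ times the quotient of the Jacobians of the two charts, which is a nonvanishing analytic function of $(q,q')$ independent of $k$. Recall that the sign of $J_k$ does not depend on $k$. In both cases, $z^n$ times the kernel is therefore
\[
z^{1+s}\,h\cdot\zeta^k\sigma(\Phi_k,J_k),
\]
with one compactly supported Gevrey function $h$ for all large $k$. Lemmas~3.2(2) and~3.1(1) finish the proof.
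\end{proof}

\subsection*{5.B Its determinant}

By Lemma~5.1, $\det(1-\MM(z))$ is holomorphic on $Z$. Near $0$ it equals $\exp\big(-\sum_m\frac1m\tr\MM(z)^m\big)$. If $n_1+\dots+n_m=n$, Lemma~3.3 gives
\[
\tr\MM(K_{n_1}\cdots K_{n_m})=\sum_{q\in\Lambda\cap\Fix^*f^n}\frac{\prod_{j\in S}\chi(f^jq)\prod_{j\notin S}\chi_0(f^jq)}{|\det(Df^n(q)-\Id)|},
\]
where $j$ runs over $\mathbb Z/n$ and $S=\{0,n_1,n_1+n_2,\dots\}$. So the coefficient of $z^n$ in $\sum_m\frac1m\tr\MM(z)^m$ is the sum of these expressions over all subsets $S\ni0$ of $\mathbb Z/n$, with weight $1/|S|$. The expressions are invariant under translation of $S$. We may therefore sum instead over all nonempty $S$, with weight $1/n$. The numerators then add up to
\[
\prod_j(\chi_0+\chi)(f^jq)-\prod_j\chi_0(f^jq)=1,
\]
because the only complete orbits in $U$ are those of $\NN_0$. Thus $d_\Lambda(z)=\det(1-\MM(z))$, which is the required extension.

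Finally let $z\in Z$ with $|z|<1$. A given entry of $\MM(z)^m$ vanishes to order $m$ at $0$. By positivity and (5.2), the absolute values of its Taylor coefficients have a sum bounded independently of $m$. So this entry is $O(|z|^m)$ as $m\to\infty$. Every entry of the meromorphic function $s\mapsto(1-s\MM(z))^{-1}$ is then holomorphic for $|s|<1/|z|$. In particular there is no pole at $s=1$, so $1$ is not an eigenvalue of $\MM(z)$, and $d_\Lambda(z)\ne0$. This proves Theorem~A. \qed

\section*{Appendix: Adapted norms away from the neutral points}

We prove Lemma~4.2 for $F$. For $E$, replace $f$ by $f^{-1}$. On $\Lambda$ put
\[
a_j(q)=\|Df^{-j}|_{F(q)}\|,\qquad\rho_n=\sum_{j=0}^na_j,\qquad\rho=\sum_{j\ge0}a_j.
\]

\begin{stmt}{Lemma A.1}
There is a sequence $\epsilon_j\downarrow0$ with $a_j\le\epsilon_j\rho_j$ on $\Lambda$.
\end{stmt}

\begin{stmt}{Proposition A.2}
The function $\rho$ is bounded on compact subsets of $\Lambda\setminus\NN_0$.
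\end{stmt}

Granting these, $\sum_{j\ge n}a_j^2\le\epsilon_n\rho^2$ tends to zero locally uniformly on $\Lambda\setminus\NN_0$. So $\|v\|^2=\sum_{j\ge0}|Df^{-j}v|^2$ defines a continuous norm on $F$, and $\|Df^{-1}v\|^2=\|v\|^2-|v|^2$. This proves Lemma~4.2.

\begin{proof}[Proof of Lemma A.1]
Let $c_i(q)=\|Df^i|_{F(q)}\|$, so that $\rho_j/a_j=\sum_{i\le j}c_i\circ f^{-j}$. By Dini's theorem it suffices to show that $\sum_ic_i(q)=\infty$ for each $q\in\Lambda$. Suppose that the sum is finite. By (1.1), $\|Df^{j-i}(f^iq)\|\le Cc_j/c_i$. So, as long as they are small, the displacements $v_j$ of a nearby orbit from that of $q$ satisfy
\[
\frac{|v_j|}{c_j}\le C|v_0|+C\sum_{i<j}c_i\Big(\frac{|v_i|}{c_i}\Big)^2.
\]
For small $v_0$, induction gives $|v_j|\le2C|v_0|c_j\to0$. This is impossible, since each neighbourhood of $q$ contains two distinct periodic points.
\end{proof}

\noindent\textbf{Cones and distortion.}
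To prove Proposition~A.2 we may change the metric and replace $f$ by an iterate, for which Lemma~A.1 still holds. Take a smooth metric that is euclidean in the coordinates of Lemma~2.1 near $\NN_0$, and a high iterate whose exponent is a multiple of all the numbers $Q$. Then a neighbourhood $V$ of $\Lambda$ carries narrow cone fields about $E$ and $F$ with the following properties. The map $Df$ preserves the $F$-cones and at least halves angles in them, and $Df^{-1}$ does the same for the $E$-cones. Moreover $|Dfv_E|\le\frac14|Dfv_F|$ for unit vectors $v_E$, $v_F$ in the respective cones at a point.

Write $|J|$ for the length of an arc $J$. There is a constant $D$ with the following property.

\smallskip
\noindent(D) \emph{Let $J$ be a geodesic arc tangent to the $F$-cones, with $J,\dots,f^nJ\subset V$. For $i\le n$, the oscillation of $\log\|Df^i|_{TJ}\|$ on $J$ is at most $D\sum_{j\le n}|f^jJ|$. The same holds for $f^{-1}$ and the $E$-cones.}
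\smallskip

Indeed, the total curvatures $k_j$ of the arcs $f^jJ$ satisfy $k_0=0$ and $k_{j+1}\le\frac12k_j+C|f^jJ|$. So the lifts of these arcs to the unit tangent bundle have total length at most $C\sum|f^jJ|$, and $\log|Dfv|$ is Lipschitz on that bundle.

\medskip
\noindent\textbf{Exits from long passages.}
Fix $p\in\NN_0$ and write $|q|=d(q,p)$. Let $\Delta>0$ be small, and in particular less than an expansivity constant. For each $s>0$ there is then $m(s)\ge1$ such that, for $q\in\Lambda$,
\[
|f^iq|\le\Delta\ \text{ for }|i|\le m(s)\quad\Longrightarrow\quad|q|<s.\tag{A.1}
\]
Put $m_0=m(\Delta/4)$. Choose $r_1>0$ so that $|q|\le r_1$ implies $|f^iq|\le\Delta/4$ for $|i|\le m_0$. Let $r_0>0$ be any number so small that $|q|\le r_0$ implies $|f^iq|\le r_1$ for $0\le i\le m_0$. Put $m_1=m(r_0/2)$ and
\[
\Gamma_N=\{q\in\Lambda:\ r_0\le|q|\le r_1,\ \ |f^{-i}q|\le\Delta-|q|\ \text{ for }0\le i\le N\}.
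\]
There is $r>0$ such that, for all large $N$ and all $q\in\Gamma_N$:
\begin{itemize}
\item[(i)] $|f^{-i}q|\le\Delta/4$ for $0\le i\le N-m_0$;
\item[(ii)] $d(f^{-k}q,q)>3r$ for $1\le k\le N-m_1$;
\item[(iii)] the directions of the $F$-cone at $q$ make an angle less than $\pi/4$ with the line $pq$.
\end{itemize}

Property (i) follows from (A.1) and the choice of $r_1$. For $k\ge m_1$, (ii) follows from (A.1) if $6r\le r_0$. For $k<m_1$ it follows by compactness, since by expansivity $f^k$ has no fixed point in $\Gamma_{m_1}$.

For (iii) it is enough, by compactness, to consider points $q\in\Lambda\setminus\{p\}$ whose whole past is within $\Delta$ of $p$. In case E such a point lies on the axis $\{y=0\}$, whose direction is $F(p)$. Indeed $g$-orbits leave a repelling side, while an attracting side contains no periodic point and hence no point of $\Lambda$. In case F such a point satisfies $|y|>10|x|$, because near $p$ the map $f^{-1}$ preserves the complementary sector and expands $|x|$ in it. This proves (iii).

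We also take $r$ so small that $e^{2Dr}<2$ and that $V$ contains the $3r$-neighbourhood of $\Lambda$.

\begin{stmt}{Lemma A.3 (Returns)}
There is $A>1$ such that the following holds for all large $N$. If $q\in\Gamma_N$ and $\rho(q)>A$, then there is $k\ge N/2$ with $f^{-k}q\in\Gamma_N$ and $\rho_k(q)\le A$.
\end{stmt}

\begin{proof}[Proof of Lemma A.3]
We choose large constants $L$, $A$, $N$, in this order. An area count will make the past of $q$ return near an arc lying between $q$ and $p$.

\emph{The arc.} Let $n$ be the largest integer with $\rho_n(q)\le A$, so that $\rho_n(q)\ge A/C$. Grow a geodesic arc from $f^{-n}q$, tangent to $F$, in the direction for which its $n$th image $I$ leaves $q$ towards $p$. Stop when $\sum_{j\le n}|f^{-j}I|=L+1$. During this process, (D) and Lemma~A.1 give
\[
|f^{-j}I|\le C_L\,\frac{a_j(q)}{\rho_n(q)}\le C_L\min\big(\epsilon_j,\ C^{j+1}/A\big)\qquad(j\le n).\tag{A.2}
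\]
For large $A$ all these lengths are as small as we wish, in particular less than $r/2$. So the arcs stay in $V$ and tangent to the $F$-cones, and the process can be completed.

Remove from $I$ the initial arc whose iterates have total length $1$, and call the rest $I'$. By (D) the removed arc has length at least $c_L/A$. By (iii), after decreasing $c_L$,
\[
|u|\le|q|-c_L/A\qquad(u\in I').\tag{A.3}
\]

\emph{The strips.} Let $e$ be the constant unit vector field parallel to $E(p)$. For $u\in I'$ and $j\le n$, put $\alpha_j=\|Df^{-j}|_{T_uI}\|$ and $\beta_j=|Df^{-j}(u)e|$. Call $j$ a \emph{record} for $u$ if $2^j\alpha_j\ge2^i\alpha_i$ for all $i\le j$. Comparing each index with the last record before it, we see that the records carry at least half of $\sum_{j\le n}\alpha_j$. If $j$ is a record and $i\le j$, then
\[
\beta_i/\beta_j\le4^{i-j}\alpha_i/\alpha_j\le2^{i-j}.
\]
Let $S$ be the segment of direction $e$ and length $r/(2\beta_j)$ centred at $u$. Growing it from $u$, and using (D) with $e^{2Dr}<2$, we find
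\[
|f^{-i}S|\le r\,2^{i-j}\qquad(0\le i\le j).\tag{A.4}
\]
These lengths have a bounded sum and the two cones are uniformly transverse, so $|\det Df^{-j}|\ge c\,\alpha_j\beta_j$ on $S$.

Let $R_j$ be the union of the arcs $f^{-j}S$ over all $u\in I'$ for which $j$ is a record. The segments $S$ are parallel and uniformly transverse to $I'$. Hence
\[
\sum_{j\le n}\operatorname{area}(R_j)\ge cr\int_{I'}\sum_{j\le n}\alpha_j\,du=crL,
\]
with $c$ independent of $L$, $A$, $N$. Choose $L$ with $crL>3\operatorname{area}(M)$. Then some point lies in four of the sets $R_j$.

\emph{The return.} Suppose that $R_j$ meets $R_{j+k}$, with $k>0$. Applying (A.4) to both, we find $u\in I'$ with
\[
d(f^{-i-k}q,f^{-i}u)\le2r\,2^{i-j}+|f^{-i-k}I|\qquad(0\le i\le j).\tag{A.5}
\]
In particular $d(f^{-i-k}q,f^{-i}q)\le3r$ for these $i$. By (ii), $k>N-m_1\ge2N/3$. So the four indices are at least $2N/3$ apart. Take $j$ and $j+k$ to be the last two; then $j\ge4N/3$.

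Put $q'=f^{-k}q$. By (A.2), the right side of (A.5) is $o(1)$ as $N\to\infty$, uniformly in $q$ and in $i\le N$. Using (A.3), (i) and (A.2) in turn, we get
\[
\begin{aligned}
r_0/2\le|q'|&\le|q|-c_L/A+o(1),\\
|f^{-i}q'|&\le\Delta/4+3r\le\Delta/2&&(0\le i\le N-m_0),\\
|f^{-i}q'|&\le\Delta-|q|+o(1)\le\Delta-|q'|&&(N-m_0<i\le N).
\end{aligned}
\]
If $|q'|\ge r_0$, this shows that $q'\in\Gamma_N$. Otherwise let $m$ be the first integer with $|f^{m+1}q'|>r_1$. By (A.1) it exists and $m<m_1$. By the choice of $r_0$ we have $m\ge m_0$ and $|f^mq'|>r_0$. The first $N$ preimages of $f^mq'$ are then within $\Delta/2$ of $p$, so $f^mq'\in\Gamma_N$. In either case the return time, $k$ or $k-m$, lies between $N/2$ and $n$.
\end{proof}

\begin{proof}[Proof of Proposition A.2]
Let $\mathcal K\subset\Lambda\setminus\NN_0$ be compact, and take $r_0<d(\mathcal K,\NN_0)$ for each $p\in\NN_0$. Let $\Gamma$ be the union of the corresponding sets $\Gamma_N$. For large $N$, the time $k$ in Lemma~A.3 satisfies $a_k(q)\le\epsilon_kA\le\frac12$. Since $\rho_m\le\rho_k+a_k\cdot\rho_m\circ f^{-k}$, we get $\sup_\Gamma\rho_m\le A+\frac12\sup_\Gamma\rho_m$ for every $m$. So $\rho\le2A$ on $\Gamma$.

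Let $O$ be the open set of points $q$ such that, for some $p\in\NN_0$, we have $d(f^{-i}q,p)<r_0$ for $0\le i\le N$. An orbit in $\Lambda$ going from $O$ to $\mathcal K$ lies in $\Gamma$ when it first leaves the ball of radius $r_0$. So the past of a point $q\in\mathcal K$ avoids $O$ until it meets $\Gamma$, if it ever does.

The periodic points in the maximal invariant subset of $\Lambda\setminus O$ are hyperbolic. They are saddles, because other periodic points accumulate on them. By expansivity this subset contains no curve with an irrational rotation. By [PS1, Theorem~B] it is hyperbolic, and its unstable bundle is $F$. An orbit segment in $\Lambda\setminus O$ stays close to this subset, except for boundedly many points at its ends. Hence there are $C$ and $\theta<1$ such that $a_j(q)\le C\theta^j$ as long as $q,\dots,f^{-j}q\notin O$. On $\mathcal K$ this gives $\rho\le C/(1-\theta)+2AC$.
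\end{proof}

\end{document}
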